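\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\newcommand\spc{\mathrm{sp}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fU{\mathfrak{U}}
\newcommand\fV{\mathfrak{V}}
\newcommand\fW{\mathfrak{W}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fZ{\mathfrak{Z}}
\newcommand\fp{\mathfrak{p}}
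\newcommand\N{\mathbb{N}}

\begin{document}

\title{Formal models for non-uniform adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dine has shown that uniform qcqs adic spaces over a Tate affinoid base form a localization of a category of formal schemes. We determine what happens without uniformity. If the rings of functions on a model are allowed to be unbounded, Raynaud's theorem holds for all quasi-paracompact analytic adic spaces, with no base, and it extends to exactly those non-analytic ones which satisfy a condition on horizontal specializations. For formal schemes in the usual sense we prove full faithfulness and describe the essential image. A formal model need not exist even locally. Its existence is a local question for spaces of countable type over a field, but not in general.
\end{abstract}

\textit{2020 Mathematics Subject Classification:} 14G22, 14G45

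\textit{Keywords:} adic spaces, formal models, non-uniform Huber rings, normalized blow-up, horizontal specialization

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Raynaud's theorem \cite{Ra}, \cite{BL} identifies quasi-compact quasi-separated (qcqs) rigid spaces over a nonarchimedean field with admissible formal schemes up to admissible blow-up. It also holds for quasi-paracompact spaces (\cite{Bo}, \S8.4, Theorem~3). One would like to know how much of Huber's category of adic spaces has such a description.

Fujiwara and Kato \cite{FK} developed the theory of formal blow-ups without finiteness conditions. Ayoub, Gallauer and Vezzani embedded uniform analytic adic spaces into the resulting category of rigid spaces (\cite{AGV}, Corollary~1.2.7). The closest predecessor of this paper is the work of Dine \cite{Di}. Let $R$ be a complete adic ring with an ideal of definition generated by a non-zero-divisor $\varpi$, such that $S=\Spa(R[\varpi^{-1}],\overline R)$ is an adic space; a bar will always denote integral closure. By \cite{Di}, Theorem~1.5, the category of \emph{uniform} qcqs adic spaces over $S$ is a localization, by normalized formal blow-ups, of a category of integrally closed formal $R$-schemes. Spaces of finite type over $S$ are treated in \cite{Di}, Theorem~1.6. For discrete rings there is a parallel theory, due to Temkin \cite{Te} and Brezner \cite{Br}, in which a model is an affine schematically dominant morphism of schemes and the generic fiber is a ``birational space''.

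These results do not cover a general non-uniform adic space. Integrally closed formal schemes cannot suffice, because their generic fibers have covers by uniform affinoids (\cite{Di}, \S5). One can therefore give up either the boundedness of the rings of functions on a model or their integral closedness. We carry out both programs and find the exact range of each.

\subsection{Main theorems}

A cover is \emph{star-finite} if each member meets only finitely many others. A space is \emph{quasi-paracompact} if it is quasi-separated and has a star-finite cover by quasi-compact open subsets.

\begin{mydef}[Definitions~\ref{def:pair} and \ref{def:tate}]
Let $A$ be a complete Huber ring and $B\subseteq A^\circ$ an open subring such that $(A,\overline B)$ is sheafy. We write $\Spf(A,B)$ for the space of open prime ideals of $B$ with the two sheaves $D(g)\mapsto A\langle g^{-1}\rangle$ and $D(g)\mapsto B\langle g^{-1}\rangle$. A \emph{formal pair} is a space with two sheaves which is locally of this form. It is \emph{integrally closed} if locally $B=\overline B$. It is a \emph{Tate formal scheme} if locally $A$ is Tate and $B$ is bounded.
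\end{mydef}

Tate formal schemes are formal schemes in the usual sense. Those over $\Spf(R)$ are the locally rig-sheafy $\varpi$-torsion-free adic formal $R$-schemes of \cite{Di}. A formal pair $\fX$ has a generic fiber $\fX_\eta$, glued from the spaces $\Spa(A,\overline B)$. We call $\fX$ a \emph{model} of $\fX_\eta$, and a \emph{formal model} if it is a Tate formal scheme. Formal pairs have blow-ups, which for Tate formal schemes over $R$ are the admissible formal blow-ups. They also have \emph{integral modifications}, given locally by $\Spf(A,B')\to\Spf(A,B)$ with $B\subseteq B'\subseteq\overline B$. The case $B'=\overline B$ is the normalization.

Consider the following condition on an adic space. It is a variant of Hübner's square completeness (\cite{Hue}, Definition~3.13; see also \cite{So}).
\begin{enumerate}
\item[(H)] If $y$ is a horizontal specialization of a point $x$, and $z$ is any specialization of $x$, then some horizontal specialization of $z$ is a specialization of $y$.
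\end{enumerate}

\begin{thm}\label{thmA}
The functor $\fX\mapsto\fX_\eta$ induces an equivalence between
\begin{enumerate}[(1)]
\item the category of quasi-paracompact integrally closed formal pairs, localized by normalized blow-ups, and
\item the category of quasi-paracompact adic spaces satisfying \textup{(H)}, with all morphisms of adic spaces.
\end{enumerate}
Every analytic adic space satisfies \textup{(H)}. An adic space which violates \textup{(H)} has no model.
\end{thm}

This theorem and the next remain true with ``qcqs'' in place of ``quasi-paracompact''. Over a base we obtain Dine's theorem with the uniformity hypothesis removed.

\begin{cor}\label{corA}
The category of \emph{all} qcqs adic spaces over $S$ is equivalent to the category of qcqs integrally closed formal pairs over $\Spf(R)$, localized by normalized blow-ups. On uniform spaces this is the equivalence of \cite{Di}, Theorem~1.5.
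\end{cor}

We turn to formal schemes. A \emph{chart} on an analytic adic space $X$ is a Tate affinoid open subspace $U$ together with a ring of definition $B$ of $\cO_X(U)$ such that $\overline B=\cO_X^+(U)$. In other words, it is an affine formal model of $U$.

\begin{mydef}\label{def:compatible}
A family of charts $(U_i,B_i)$ is \emph{countably compatible} if, for all $i$ and $j$, the intersection $U_i\cap U_j$ is a union of rational subsets $W$ of $U_i$ with the following property: for some countable set $N\subseteq\cO_X^+(W)$, the closure of $B_i[N]$ in $\cO_X(W)$ is bounded and contains the image of $B_j$.
\end{mydef}

An adic space over a nonarchimedean field $K$, meaning over $\Spa(K,K^\circ)$, is \emph{of countable type} if it is covered by affinoids whose rings have a dense $K$-subspace of countable dimension.

\begin{thm}\label{thmB}
\begin{enumerate}[(1)]
\item The functor $\fX\mapsto\fX_\eta$ is fully faithful on the category of quasi-paracompact Tate formal schemes, localized by the blow-ups and integral modifications between them.
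\item An adic space lies in the essential image if and only if it is quasi-separated and has a star-finite cover by countably compatible charts.
\item A quasi-paracompact adic space has a formal model if it is covered by charts $(U,B)$ such that every ideal of $B/\varpi B$ is countably generated, where $\varpi\in B$ is a pseudo-uniformizer. In particular, a quasi-paracompact adic space of countable type over a nonarchimedean field has a formal model if and only if it has one locally.
\end{enumerate}
\end{thm}

The last theorem shows that formal pairs cannot be replaced by formal schemes in Corollary~\ref{corA}, whichever morphisms one inverts. It also shows that the countability conditions in Theorem~\ref{thmB} cannot be dropped.

\begin{thm}[Propositions~\ref{prop:ex1} and \ref{prop:ex2}]\label{thmC}
Let $K$ be any nonarchimedean field.
\begin{enumerate}[(1)]
\item There is an affinoid adic space of countable type over $K$ with a point no open neighbourhood of which has a formal model.
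\item There is a qcqs adic space over $K$ which has no formal model, although it is the union of two open affinoids with affine formal models.
\end{enumerate}
\end{thm}

\subsection{Outline of the proofs}

As in \cite{BL} and \cite{Di}, we show that the generic fiber functor is faithful, that morphisms extend after a modification, and that local models can be glued. Normalized blow-ups are taken from \cite{Di}. The use of two structure sheaves, and of blow-ups along modules containing $1$, follows \cite{Te} and \cite{Br}. Three further points are needed.
\begin{itemize}
\item The quotient $A/B$ is discrete and defines an ordinary quasi-coherent sheaf, whether or not $B$ is bounded. Centers of blow-ups can therefore be extended from open subsets as on a scheme.
\item Only open subsets stable under horizontal specialization can come from a model. A compactness argument shows that (H) is equivalent to the existence of enough stable affinoids (Proposition~\ref{prop:H}). Related statements appear in \cite{Te}, \cite{HS} and \cite{Hue}.
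\item To glue formal schemes one must extend a bounded integral algebra from an open subset and keep it bounded. This is possible if the algebra is countably generated (Lemma~\ref{lem:extalg}). Theorem~\ref{thmC}(2) exploits the obstruction for uncountably many generators.
\end{itemize}

\subsection{Outline of the paper}

Sections~\ref{sec:pairs} and \ref{sec:generic} introduce formal pairs and their generic fibers and analyze condition (H). Blow-ups are treated in Section~\ref{sec:blowups} and integral modifications in Section~\ref{sec:integral}. Theorems~\ref{thmA} and \ref{thmB} are proved in Section~\ref{sec:main}, and Theorem~\ref{thmC} in Section~\ref{sec:examples}.

\section{Formal pairs}\label{sec:pairs}

Huber rings are complete, and adic spaces are those of \cite{Hu2}, so their structure presheaves are sheaves. We use the following facts from \cite{Hu1}, \S3, and \cite{Hu2}, \S\S1--2. The space $X=\Spa(A,A^+)$ is spectral, and the rational subsets $X(T/s)$ form a basis of quasi-compact open sets. We always assume $s\in T$, and $T$ may be chosen in any dense subring. The ring $A\langle T/s\rangle$ is initial among complete Huber rings over $A$ in which $s$ is invertible and the elements of $T/s$ are power-bounded. If $(A,A^+)$ is sheafy, morphisms from an adic space $Y$ to $X$ correspond to continuous maps $A\to\cO_Y(Y)$ sending $A^+$ into $\cO_Y^+(Y)$.

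By a \emph{pair} $(A,B)$ we mean a Huber ring $A$ with an open subring $B\subseteq A^\circ$ such that $(A,\overline B)$ is sheafy. Put $X=\Spa(A,\overline B)$ and $B^{\circ\circ}=B\cap A^{\circ\circ}$. Let $B\langle T/s\rangle$ be the closure of the image of $B[T/s]$ in $A\langle T/s\rangle$. This subring is open, its integral closure is $\cO_X^+(X(T/s))$, and it is bounded if $B$ is. Thus $(A\langle T/s\rangle,B\langle T/s\rangle)$ is again a pair.

The open primes of $B$ form the closed subset $\Spf(A,B)=V(B^{\circ\circ})$ of $\Spec(B)$. The map
\[
\spc\colon X\to\Spf(A,B),\qquad x\mapsto\{b\in B\mid |b(x)|<1\},
\]
is continuous, since $\spc^{-1}(D(g))$ is the rational subset $\{|g|=1\}$. We set $\cA=\spc_*\cO_X$, so that $\cA(D(g))=A\langle g^{-1}\rangle$. This ring is the completion of $A[g^{-1}]$ for a topology in which $B[g^{-1}]$ is open. Hence
\begin{equation}\label{eq:quotient}
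A\langle g^{-1}\rangle/B\langle g^{-1}\rangle=(A/B)[g^{-1}].
\end{equation}
Every element of $A/B$ is killed by a power of any given element of $B^{\circ\circ}$. So the quasi-coherent sheaf on $\Spec(B)$ defined by $A/B$ is supported on $\Spf(A,B)$, and we regard it as a sheaf $\cQ$ on that space. By \eqref{eq:quotient} there is a surjection $\cA\to\cQ$ whose kernel $\cO$ satisfies $\cO(D(g))=B\langle g^{-1}\rangle$.

Open primes of $B\langle g^{-1}\rangle$ correspond to open primes of $B$ not containing $g$. Thus $D(g)$, with its two sheaves, is $\Spf(A\langle g^{-1}\rangle,B\langle g^{-1}\rangle)$. It follows that the stalk $\cO_\fp$ is local, and that its maximal ideal contracts to $\fp$ in $B$.

\begin{mydef}[Formal pair]\label{def:pair}
A \emph{triple} is a topological space $Z$ with a sheaf of topological rings $\cA_Z$ and a subsheaf of rings $\cO_Z$ with local stalks. A morphism of triples is a morphism of topologically ringed spaces for the sheaves $\cA$ which restricts to a morphism of locally ringed spaces for the sheaves $\cO$. A \emph{formal pair} is a triple locally isomorphic to $(\Spf(A,B),\cA,\cO)$ for pairs $(A,B)$. Open subsets of this form are called \emph{affine}.
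\end{mydef}

An adic space $Y$ also defines a triple, with the sheaves $\cO_Y\supseteq\cO_Y^+$. A \emph{test space} is a formal pair or the triple of an adic space.

\begin{lemma}\label{lem:maps}
Morphisms from a test space $(Z,\cA_Z,\cO_Z)$ to $\Spf(A,B)$ correspond bijectively to continuous homomorphisms $\varphi\colon A\to\cA_Z(Z)$ with $\varphi(B)\subseteq\cO_Z(Z)$.
\end{lemma}
\begin{proof}
A morphism $h$ inducing $\varphi$ must send $z$ to the preimage in $B$ of the maximal ideal of $\cO_{Z,z}$. This prime contains $B^{\circ\circ}$. With this definition, $h^{-1}(D(g))$ is the open set on which $\varphi(g)$ is invertible in $\cO_Z$. Let $V$ be an affine or affinoid open subset of it. Then $\varphi(g)^{-1}$ is power-bounded in $\cA_Z(V)$, so $\varphi$ extends uniquely to a continuous map $A\langle g^{-1}\rangle\to\cA_Z(V)$. The extension sends $B\langle g^{-1}\rangle$ into the closed subring $\cO_Z(V)$. These maps glue, and they are local on stalks by the definition of $h$.
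\end{proof}

\begin{mydef}[Tate formal scheme]\label{def:tate}
A \emph{Tate formal scheme} is a formal pair covered by affine open subsets $\Spf(A,B)$ with $A$ Tate and $B$ bounded.
\end{mydef}

In this situation $B$ is $\varpi$-adically complete and $A=B[\varpi^{-1}]$ for any pseudo-uniformizer $\varpi\in B$. So $\Spf(A,B)$ is the formal scheme $\Spf(B)$, with $\cA=\cO[\varpi^{-1}]$. A continuous map between two such rings $B$ extends to the Tate rings exactly when it is adic. Hence morphisms of Tate formal schemes are the adic morphisms of formal schemes. Requiring a local ideal of definition generated by a non-zero-divisor is no restriction when one looks for qcqs formal models, since one can blow up an ideal of definition.

We will often use that a continuous homomorphism of Tate rings preserves bounded sets.

\section{Generic fiber and horizontal specializations}\label{sec:generic}

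By Lemma~\ref{lem:maps}, $\Spa(A,\overline B)$ represents the functor of morphisms from adic spaces to $\Spf(A,B)$. By gluing, the corresponding functor for any formal pair $\fX$ is represented by an adic space $\fX_\eta$, the \emph{generic fiber}. It is functorial in $\fX$. The universal morphism $\spc\colon\fX_\eta\to\fX$ satisfies $\spc_*\cO_{\fX_\eta}=\cA_\fX$, and $\spc^{-1}(\fU)=\fU_\eta$ for $\fU\subseteq\fX$ open. Preimages of affine open subsets are affinoid, so $\fX_\eta$ is qcqs, or quasi-paracompact, if $\fX$ is.

\begin{mydef}
A specialization $y$ of a point $x$ of an adic space $X$ is \emph{horizontal} if the map $\cO^+_{X,y}\to\cO^+_{X,x}$ is local, that is, if $|f(y)|<1$ implies $|f(x)|<1$. An open subset is \emph{stable} if it contains the horizontal specializations of its points. A rational subset of $\Spa(A,A^+)$ is \emph{unimodular} if it can be written as $X(T/s)$ with $TA=A$.
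\end{mydef}

This is an intrinsic form of the usual notion of horizontal, or primary, specialization, and it is the only form we use. The relation is transitive. Unimodular rational subsets are closed under finite intersections.

For a valuation $v$ on a ring $A$, let $c\Gamma_v$ be the convex subgroup of the value group generated by the values $v(a)\geq1$. Put $v^c(a)=v(a)$ if $v(a)\in c\Gamma_v$, and $v^c(a)=0$ otherwise. Then $v^c$ is a valuation (\cite{Hu1}, \S2).

\begin{lemma}\label{lem:vc}
Let $(A,B)$ be a pair and $X=\Spa(A,\overline B)$. Let $v$ be a valuation on $A$, not necessarily continuous, with $v\leq1$ on $B$ and $v<1$ on $B^{\circ\circ}$.
\begin{enumerate}[(1)]
\item The valuation $v^c$ is a point of $X$, and it has a neighbourhood basis of unimodular rational subsets.
\item If $v\in X$, then $v^c$ is a horizontal specialization of $v$.
\item Unimodular rational subsets are stable in $X$.
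\item Every open cover of a stable quasi-compact open subset $U\subseteq X$ is refined by a finite cover by unimodular rational subsets of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\gamma\in c\Gamma_v$ there is $a_\gamma\in A$ with $v^c(a_\gamma)\geq\gamma^{-1}$. We have $v^c<\gamma$ on the open subgroup $\{f\mid a_\gamma f\in B^{\circ\circ}\}$, so $v^c$ is continuous and lies in $X$. The topology of $X$ is generated by the sets $\{|a|\leq|s|\neq0\}$. If $v^c$ lies in such a set, choose $s'$ with $v^c(ss')\geq1$. Then $X(\{1,as',ss'\}/ss')$ is a smaller neighbourhood of $v^c$.

(2) A value of $v$ outside $c\Gamma_v$ is smaller than every element of $c\Gamma_v$. So if $v^c(s)\neq0$, each of the relations $v^c(a)\leq v^c(s)$ and $v^c(a)<v^c(s)$ implies the same relation for $v$. The first implication shows that $v^c$ is a specialization of $v$. A function on a rational neighbourhood $X(T/s)$ of $v^c$ is the sum of some $a/s^n$ and a topologically nilpotent function. Hence the second implication shows that the specialization is horizontal.

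(3) Let $y$ be a horizontal specialization of $x\in X(T/s)$, where $TA=A$. Choose $t\in T$ with $|t(y)|$ maximal. Then $|t(y)|\neq0$ and $s/t\in\cO^+_{X,y}$. Since $|(s/t)(x)|\geq1$, we get $|(s/t)(y)|=1$, so $y\in X(T/s)$.

(4) For $x\in U$ we have $x^c\in U$ by (2). By (1), some member of the cover contains a unimodular rational neighbourhood of $x^c$. This neighbourhood contains $x$.
\end{proof}

\begin{lemma}\label{lem:faithful}
For every formal pair $\fX$, the map $\spc\colon\fX_\eta\to\fX$ is surjective. The functor $\fX\mapsto\fX_\eta$ is faithful. A morphism $f\colon\fZ\to\fX$ factors through an open subset $\fU$ as soon as $f_\eta$ factors through $\fU_\eta$.
\end{lemma}
\begin{proof}
Let $\fp\in\Spf(A,B)$. Since $B\to A$ is injective, a minimal prime of $B$ contained in $\fp$ is the contraction of a prime $\mathfrak q$ of $A$. Choose a valuation ring of the residue field of $\mathfrak q$ dominating the image of $B_\fp$. It defines a valuation $v$ on $A$ with $v\leq1$ on $B$ and $\{b\in B\mid v(b)<1\}=\fp$. By Lemma~\ref{lem:vc}(1), $v^c$ is a point of the generic fiber, and it maps to $\fp$. The other assertions follow from surjectivity, from $f\circ\spc=\spc\circ f_\eta$, and from $\cA_\fZ=\spc_*\cO_{\fZ_\eta}$.
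\end{proof}

In particular, extensions of a morphism $\fZ_\eta\to\fX_\eta$ to open subsets of $\fZ$ always glue.

We need three remarks on a space $Y$ with a star-finite cover by quasi-compact open sets. They use the graph whose vertices are the members of the cover and whose edges join members that meet. Balls in this graph are finite.
\begin{enumerate}
\item[(P1)] The closure of a quasi-compact open set lies in a quasi-compact open set, namely the union of the members that meet it.
\item[(P2)] If every open cover of $Y$ is refined by one consisting of quasi-compact open sets of a certain kind, then $Y$ has a star-finite cover of that kind. Indeed, cover each member by finitely many such sets which meet it and which each lie in some member.
\item[(P3)] $Y$ is a disjoint union of open subspaces of the form $\bigcup_{n\geq0}Y_n$, where each \emph{layer} $Y_n$ is a finite union of members and $Y_n\cap Y_m=\emptyset$ for $|n-m|\geq2$. To see this, sort the members in each component of the graph by their distance from a fixed one.
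\end{enumerate}

\begin{prop}\label{prop:H}
\begin{enumerate}[(1)]
\item An adic space covered by stable affinoid open subsets satisfies \textup{(H)}. This applies to the generic fiber of any formal pair.
\item In an analytic adic space every open subset is stable, and \textup{(H)} holds.
\item If $X$ is quasi-paracompact and satisfies \textup{(H)}, then $X$ has a star-finite cover by stable affinoid open subsets.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $x,y,z$ be as in (H), and let $U$ be a stable affinoid containing $z$. It contains $x$, hence $y$. Form $z^c$ in $U$. A unimodular rational neighbourhood of $z^c$ in $U$ contains $z$, hence $x$, hence $y$. By Lemma~\ref{lem:vc}(1), $z^c$ is a specialization of $y$. For the second assertion, note that $\spc$ takes the same value at a point and at its horizontal specializations. So preimages of affine open subsets are stable.

(2) All rational subsets of a Tate affinoid are unimodular. By Lemma~\ref{lem:vc}(3), a point and any of its horizontal specializations have the same neighbourhoods, so they are equal.

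(3) Give a quasi-compact open subset $X'\subseteq X$ its constructible topology, which is compact and Hausdorff. We claim that
\[
\Gamma=\{(x,y)\mid y\text{ is a horizontal specialization of }x\}
\]
is closed in $X'\times X'$. Let $(x,y)\notin\Gamma$. If $y$ is not a specialization of $x$, then $(x,y)\in(X'\setminus V)\times V$ for some affinoid open $V\subseteq X'$. Otherwise there are an affinoid open $V\subseteq X'$ and $f\in\cO_X^+(V)$ with $(x,y)\in\{|f|=1\}\times\{|f|<1\}\subseteq V\times V$. In both cases we have found a product of constructible sets disjoint from $\Gamma$.

By (P1), the horizontal specializations of any point therefore form a non-empty compact set. By Zorn's lemma, every point specializes to a point $z$ with no horizontal specialization other than itself. In view of (P2), it suffices to find a stable affinoid neighbourhood of such a $z$ inside any given affinoid neighbourhood $U$.

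Choose $X'$ containing the closure of $U$, and let $N$ be the first projection of $\Gamma\cap(U\times(X'\setminus U))$. This is a compact set. It contains no generization $x$ of $z$: by (H), every horizontal specialization of such an $x$ specializes to $z$, and so lies in $U$. Since $z=z^c$ in $U$, the unimodular rational neighbourhoods of $z$ in $U$ intersect in the set of generizations of $z$. By compactness one of them, say $V$, misses $N$. Horizontal specializations of points of $V$ then lie in $U$, and hence in $V$ by Lemma~\ref{lem:vc}(3).
\end{proof}

\begin{example}[\cite{Hue}, \S3]
Condition (H) can fail for an open subspace of an affinoid. Give $A=k[s,t]$ the discrete topology, where $k$ is a field, and let $X=\{|t|\neq0\}\cup\{|s|=1\}\subseteq\Spa(A,A)$. Let $x$ be the $t$-adic valuation, $y$ the trivial valuation with support $(t)$, and $z$ the composite of $x$ with the $s$-adic valuation of $k(s)$. A common specialization of $y$ and $z$ has $|t|=0$ and $|s|<1$, so it does not lie in $X$.
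\end{example}

\section{Blow-ups of formal pairs}\label{sec:blowups}

\begin{mydef}
A \emph{fractional module} on a formal pair $\fX$ is an $\cO_\fX$-module $\cE$ with $\cO_\fX\subseteq\cE\subseteq\cA_\fX$ which is locally generated by sections. For a morphism from a test space $Z$ to $\fX$, we write $\cE\cO_Z$ for the $\cO_Z$-submodule of $\cA_Z$ generated by the image of $\cE$.
\end{mydef}

On $\Spf(A,B)$, a section of $\cQ$ over $D(g)$ has open annihilator, so it generates the same module over $B\langle g^{-1}\rangle$ as over $B[g^{-1}]$. Thus fractional modules correspond to quasi-coherent subsheaves of $\cQ$ on $\Spec(B)$, that is, to $B$-modules $E$ with $B\subseteq E\subseteq A$. The sheaf is locally finitely (or countably) generated if and only if $E$ is finitely (or countably) generated.

\begin{lemma}\label{lem:extmod}
Let $\fU$ be a quasi-compact open subset of a qcqs formal pair $\fX$. Every fractional module $\cE$ of finite type on $\fU$ extends to one of finite type on $\fX$.
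\end{lemma}
\begin{proof}
Adding one affine open subset to $\fU$ at a time, we may assume that $\fX=\Spf(A,B)$ and $\fU=D(g_1)\cup\dots\cup D(g_r)$. Put $E=\{a\in A\mid a|_\fU\in\cE(\fU)\}$. By \eqref{eq:quotient}, a section of $\cE/\cO$ over $D(g_i)$ is the class of some $a/g_i^n$ with $a\in A$. By quasi-coherence, $g_i^ma$ lies in $\cE$ on every $D(g_j)$ for large $m$, so $g_i^ma\in E$. Hence $E$ generates $\cE$ on $\fU$; this part of the argument applies to any fractional module. As $\cE$ is of finite type and $\fU$ is quasi-compact, finitely many elements of $E$ suffice. Together with $1$ they generate the required extension.
\end{proof}

\begin{prop}\label{prop:blowup}
Let $\cE$ be a fractional module of finite type on $\fX$. There is a morphism of formal pairs $\Bl_\cE\fX\to\fX$ with the following property: a morphism $Z\to\fX$ from a test space lifts to $\Bl_\cE\fX$ if and only if $\cE\cO_Z$ is locally generated by one section, and the lift is then unique. This morphism induces an isomorphism on generic fibers.
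\end{prop}
\begin{proof}
By the universal property we may assume that $\fX=\Spf(A,B)$ and that $\cE$ is generated by a finite set $T\subseteq A$. Since $1\in\cE$, we have $TA=A$, and a local generator of $\cE\cO_Z$ is a unit of $\cA_Z$. If $\cE\cO_Z$ is locally principal, then it is locally generated by an element of $T$, because the stalks of $\cO_Z$ are local. By Lemma~\ref{lem:maps} and the universal property of rational localizations, the condition that $s\in T$ generates $\cE\cO_Z$ is represented by
\[
\Spf(A\langle T/s\rangle,B\langle T/s\rangle).
\]
The condition that $t\in T$ is a generator as well defines the open subset $D(t/s)$. Gluing along these open subsets gives $\Bl_\cE\fX$. The generic fibers of the pieces are the rational subsets $\fX_\eta(T/s)$, which cover $\fX_\eta$ and are glued along their intersections.
\end{proof}

We call $\Bl_\cE\fX$ the \emph{blow-up} along $\cE$. It is qcqs, quasi-paracompact, or a Tate formal scheme whenever $\fX$ is. Its base change along $\fZ\to\fX$ exists and is the blow-up along $\cE\cO_\fZ$. On a qcqs Tate formal scheme over $R$, the fractional modules of finite type are the sheaves $\varpi^{-n}\mathcal J$ with $\mathcal J$ an admissible ideal containing $\varpi^n$. In that case we recover the admissible formal blow-ups.

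The following observation will be used twice. Let $E,F$ be submodules of a stalk $\cA_{Z,z}$ over the local ring $\cO_{Z,z}$.
\begin{equation}\label{eq:product}
\text{If $EF$ is generated by a unit of $\cA_{Z,z}$, then so are $E$ and $F$.}
\end{equation}
Indeed, by locality $EF$ is generated by a product $ef$ with $e\in E$ and $f\in F$. Then $e$ and $f$ are units, and $Ef\subseteq ef\cO_{Z,z}$ gives $E=e\cO_{Z,z}$.

An open subset of $\fX_\eta$ is \emph{visible} on $\fX$ if it equals $\fU_\eta$ for an open subset $\fU\subseteq\fX$. By Lemma~\ref{lem:faithful}, $\fU$ is then unique, and it is quasi-compact if $\fU_\eta$ is.

\begin{lemma}\label{lem:visible}
\begin{enumerate}[(1)]
\item If $\fX$ is qcqs, any finitely many stable quasi-compact open subsets of $\fX_\eta$ become visible on a blow-up of $\fX$.
\item If $\fX$ is quasi-paracompact, every open cover of $\fX_\eta$ has a refinement whose members are all visible on one blow-up of $\fX$.
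\end{enumerate}
\end{lemma}
\begin{proof}
First let $\fX=\Spf(A,B)$, and consider a rational subset $\fX_\eta(T/s)$ with $\sum_{t\in T}a_tt=1$. Blow up the module generated by the products $a_tt'$ for $t,t'\in T$; it contains $1$. By \eqref{eq:product}, the module generated by $T$ on the blow-up is locally generated by an element of $T$ which is a unit of $\cA$. The open set on which $s$ is a generator has generic fiber $\fX_\eta(T/s)$.

Next let $\fX$ be qcqs, with a finite affine cover $(\fX_i)$. By Lemma~\ref{lem:vc}(4), both assertions reduce to making visible finitely many unimodular rational subsets of the spaces $(\fX_i)_\eta$. For each of them, extend the module just constructed to $\fX$ by Lemma~\ref{lem:extmod}. By \eqref{eq:product}, the blow-up along the product of the extensions maps to each of the individual blow-ups, so it has the required property.

For (2) in general, we may assume that $\fX$ is a union of layers $\fX_n$ as in (P3). Choose a suitable module $\cE_n$ on each $\fX_n$. The even layers are disjoint, so the $\cE_n$ with $n$ even define a module on their union. By Lemma~\ref{lem:extmod} it extends over each odd layer, and so to $\fX$, since the odd layers are disjoint too. Do the same with the parities exchanged, and blow up the product of the two modules.
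\end{proof}

\section{Integral modifications and normalized blow-ups}\label{sec:integral}

Put $\overline\cO_\fX=\spc_*\cO^+_{\fX_\eta}$. On $\Spf(A,B)$ we have $\overline\cO(D(g))=\overline B\langle g^{-1}\rangle$, because $\overline B[g^{-1}]$ is integrally closed in $A[g^{-1}]$. So $\overline\cO$ is the fractional module corresponding to $\overline B$, and $\fX$ is integrally closed exactly when $\cO_\fX=\overline\cO_\fX$.

An \emph{integral algebra} on $\fX$ is a fractional module $\cB$ which is a subring of $\overline\cO_\fX$. On $\Spf(A,B)$ it corresponds to a ring $B'$ with $B\subseteq B'\subseteq\overline B$. By Lemma~\ref{lem:maps}, $\Spf(A,B')$ represents the morphisms $Z\to\Spf(A,B)$ with $\cB\cO_Z=\cO_Z$. These spaces therefore glue to a formal pair $\fX[\cB]$ over $\fX$ with the same generic fiber. Its base change along $\fZ\to\fX$ is $\fZ[\cB\cO_\fZ]$.

\begin{mydef}[Integral modification, normalized blow-up]
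A morphism $\fX[\cB]\to\fX$ is an \emph{integral modification}. The integrally closed formal pair $\fX^\nu=\fX[\overline\cO_\fX]$ is the \emph{normalization} of $\fX$. A \emph{normalized blow-up} is a morphism $(\Bl_\cE\fX)^\nu\to\fX$.
\end{mydef}

The normalization maps to every integral modification. An integral algebra $\cB$ on a Tate formal scheme is \emph{bounded} if locally $\cB\subseteq\varpi^{-n}\cO$ for some pseudo-uniformizer $\varpi$ and some $n$. In that case $\fX[\cB]$ is again a Tate formal scheme. We call $\cB$ \emph{small} if it is bounded and locally countably generated. Both properties are preserved by pullback along morphisms of Tate formal schemes.

\begin{lemma}\label{lem:extalg}
Let $\fU$ be a quasi-compact open subset of a qcqs formal pair $\fX$. Every integral algebra $\cB$ on $\fU$ extends to an integral algebra on $\fX$. If $\fX$ is a Tate formal scheme and $\cB$ is small, the extension can be chosen small.
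\end{lemma}
\begin{proof}
As before we may assume that $\fX=\Spf(A,B)$ and $\fU=D(g_1)\cup\dots\cup D(g_r)$. The proof of Lemma~\ref{lem:extmod}, with $a$ chosen in $\overline B$, shows that the ring
\[
E=\{a\in\overline B\mid a|_\fU\in\cB(\fU)\}
\]
generates $\cB$ on $\fU$. This proves the first assertion.

For the second, we may assume that $B$ is a ring of definition of $A=B[\varpi^{-1}]$ and that $\cB\subseteq\varpi^{-n}\cO_\fU$. Choose elements $e_k\in E$ and indices $i(k)$, for $k\geq1$, such that the $e_k$ with $i(k)=i$ generate $\cB$ on $D(g_i)$. We construct finite $B$-algebras
\[
B=B_0\subseteq B_1\subseteq B_2\subseteq\dots\subseteq E\cap\varpi^{-n}B.
\]
Suppose that $B_{k-1}$ is given, and put $g=g_{i(k)}$. The ring $B_{k-1}[e_k]\subseteq E$ is a finite $B$-module. By \eqref{eq:quotient}, its image in $A/\varpi^{-n}B$ vanishes after inverting $g$. Hence $g^mB_{k-1}[e_k]\subseteq\varpi^{-n}B$ for some $m$. We set
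\[
B_k=B_{k-1}+g^mB_{k-1}[e_k].
\]
This is a subring of $E\cap\varpi^{-n}B$, it is finite over $B$, and it contains $g^me_k$. The union of the $B_k$ is bounded and countably generated, and it generates $\cB$ on each $D(g_i)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We begin with models of morphisms.

\begin{prop}\label{prop:morphisms}
Let $\fZ$ and $\fX$ be formal pairs, with $\fZ$ quasi-paracompact, and let $f\colon\fZ_\eta\to\fX_\eta$ be a morphism. There are a blow-up $\fZ'\to\fZ$ and an integral algebra $\cB$ on $\fZ'$ such that $f$ extends to a morphism $\fZ'[\cB]\to\fX$. If $\fZ$ and $\fX$ are Tate formal schemes, $\cB$ can be chosen bounded.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:visible}(2), there are a blow-up $\fZ'$, an affine cover $\fV_i=\Spf(C_i,D_i)$ of $\fZ'$, and affine open subsets $\fU_i=\Spf(A_i,B_i)$ of $\fX$, such that $f$ maps $(\fV_i)_\eta$ into $(\fU_i)_\eta$. The induced map $\varphi_i\colon A_i\to C_i$ sends $B_i$ into $\overline{D_i}$. Let $\cB_i$ be the integral algebra on $\fV_i$ generated by $\varphi_i(B_i)$. Then $f$ extends to $\fV_i[\cB_i]\to\fU_i$.

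Over $\fV_i\cap\fV_j$ this extension also factors through $\fU_j$, by Lemma~\ref{lem:faithful}. So on $\fV_i\cap\fV_j$ the elements of $\varphi_j(B_j)$ are sections of $\cB_i$, which means that $\cB_j\subseteq\cB_i$ there. By symmetry the $\cB_i$ glue to an integral algebra $\cB$, and the extensions of $f$ glue as well.

For Tate formal schemes, choose $A_i,C_i$ Tate and $B_i,D_i$ bounded. Then $\varphi_i(B_i)$ is bounded, and so is $\cB_i$.
\end{proof}

\begin{cor}\label{cor:ff}
The generic fiber functor is fully faithful on the localized categories of Theorem~\ref{thmA}(1) and Theorem~\ref{thmB}(1), and on their qcqs variants.
\end{cor}
\begin{proof}
Let $\mathcal S$ be the class of finite composites of the morphisms being inverted. By Proposition~\ref{prop:morphisms}, every morphism of generic fibers has the form $h_\eta s_\eta^{-1}$ with $s\in\mathcal S$. For Theorem~\ref{thmA} we use here that $(\fZ')^\nu$ maps to $\fZ'[\cB]$.

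Let $g\colon\fZ\to\fX$ be a morphism and let $t\colon\fX'\to\fX$ be in $\mathcal S$. Writing $t_\eta^{-1}g_\eta=h_\eta s_\eta^{-1}$ gives $th=gs$, by Lemma~\ref{lem:faithful}. By the same lemma, the members of $\mathcal S$ are monomorphisms. So $\mathcal S$ is a right multiplicative system (\cite{St}, Tag~04VC), and morphisms in the localization are fractions $hs^{-1}$. We have just seen that the functor is full. Two fractions can be put over a common denominator, so it is faithful by Lemma~\ref{lem:faithful}.
\end{proof}

We now glue models, in two settings at once.
\begin{enumerate}[(a)]
\item $\cC$ is the category of qcqs formal pairs, and $\Sigma$ consists of the finite composites of blow-ups and integral modifications.
\item $\cC$ is the category of qcqs Tate formal schemes, and $\Sigma$ consists of the finite composites of blow-ups and integral modifications along small algebras.
\end{enumerate}
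Members of $\Sigma$ are called $\Sigma$-modifications. They are stable under base change in $\cC$. By Lemmas~\ref{lem:extmod} and \ref{lem:extalg}, applied step by step, a $\Sigma$-modification of a quasi-compact open subset of $\fX\in\cC$ extends to one of $\fX$.

Let $\fZ,\fX\in\cC$, and let $W\subseteq\fZ_\eta$ be quasi-compact and open. We call a morphism $f\colon W\to\fX_\eta$ \emph{$\Sigma$-rational from $\fZ$ to $\fX$} if some $\Sigma$-modification of $\fZ$ has an open subset $\fW$ with generic fiber $W$ such that $f$ extends to $\fW\to\fX$. Base change, extension and Lemma~\ref{lem:faithful} give two rules.
\begin{enumerate}
\item[(R1)] The property is unchanged if $\fZ$ or $\fX$ is replaced by a $\Sigma$-modification, or by a quasi-compact open subset whose generic fiber contains $W$ or $f(W)$, respectively.
\item[(R2)] If $W$ is a finite union of quasi-compact open subsets on which $f$ is $\Sigma$-rational, then $f$ is $\Sigma$-rational. Here one passes to the fiber product of the finitely many modifications and glues the extensions.
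\end{enumerate}

\begin{prop}\label{prop:glue}
Let $X$ be a quasi-separated adic space with a star-finite cover by stable quasi-compact open subsets $U_i$ having models $\fU_i\in\cC$. Suppose that each inclusion $U_i\cap U_j\to U_j$ is $\Sigma$-rational from $\fU_i$ to $\fU_j$. Then $X$ has a model in which each $U_i$ is the generic fiber of an open subset that is a $\Sigma$-modification of $\fU_i$. This model is quasi-paracompact, and it is qcqs if $X$ is.
\end{prop}
\begin{proof}
For a finite set $I$ of indices put $U_I=\bigcup_{i\in I}U_i$. Call a model of $U_I$ in $\cC$ \emph{good} if it has the stated property for all $i\in I$. A $\Sigma$-modification of a good model is good.

Suppose that good models of $U_I$ and $U_J$ contain open subsets $\fW_1$ and $\fW_2$ with generic fiber $W=U_I\cap U_J$. We claim that $\fW_1$ and $\fW_2$ have a common $\Sigma$-modification. By (R1) and (R2), the identity of $W$ is $\Sigma$-rational in both directions. So there are $\Sigma$-modifications $\fW_1'\to\fW_1$ and $\fW_2'\to\fW_2$, and morphisms $\fW_1'\to\fW_2$ and $\fW_2'\to\fW_1$, all inducing the identity of $W$. Then
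\[
\fW_1'\times_{\fW_2}\fW_2'\to\fW_1'\to\fW_1
\qquad\text{and}\qquad
\fW_1'\times_{\fW_1}\fW_2'\to\fW_2'\to\fW_2
\]
are $\Sigma$-modifications. By Lemma~\ref{lem:faithful}, every diagram of morphisms inducing the identity of $W$ commutes. Hence the two fiber products map to each other, and these maps are mutually inverse. This proves the claim.

Given good models of $U_I$ and $U_J$, we can make $W$ visible on both by Lemma~\ref{lem:visible}(1). We then extend the modifications provided by the claim and glue, which gives a good model of $U_{I\cup J}$. By induction every $U_I$ has a good model.

For an infinite cover we may assume that $X$ is a union of layers $X_n$ as in (P3). Choose good models $\fX_n$ of the layers on which $X_n\cap X_{n-1}$ and $X_n\cap X_{n+1}$ are visible, and apply the claim to each $X_n\cap X_{n+1}$. The two modifications required on $\fX_n$ live on disjoint open subsets. Together they form a $\Sigma$-modification of the union of these subsets, which we extend to $\fX_n$. There are no triple intersections, so the resulting models glue. The last assertion follows from the surjectivity of $\spc$.
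\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:H}(1) and (2), generic fibers and analytic spaces satisfy (H). The functor is fully faithful by Corollary~\ref{cor:ff}. Let $X$ be quasi-paracompact and satisfy (H). By Proposition~\ref{prop:H}(3) it has a star-finite cover by stable affinoids $U_i$. These have the models $\Spf(\cO_X(U_i),\cO_X^+(U_i))$. In setting (a), the hypothesis of Proposition~\ref{prop:glue} holds by Lemma~\ref{lem:visible}(1), Proposition~\ref{prop:morphisms} and (R1). So $X$ has a model, and we take its normalization. It is qcqs if $X$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
Put $\fS=\Spf(R[\varpi^{-1}],R)$. If $\fX$ is integrally closed, then morphisms $\fX\to\fS$ correspond bijectively to morphisms $\fX_\eta\to S$, by Lemma~\ref{lem:maps}. An extension of an $S$-morphism is an $\fS$-morphism by Lemma~\ref{lem:faithful}, so the proof of Corollary~\ref{cor:ff} applies over $\fS$. Every adic space over $S$ is analytic, so the functor is essentially surjective by Theorem~\ref{thmA}.

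If $\fX_\eta$ is uniform, then the rings $\cO_\fX(\fU)=\cO^+(\fU_\eta)$ of affine open subsets $\fU$ are bounded. Thus $\fX$ is an integrally closed formal $R$-scheme, and its normalized blow-ups are those of \cite{Di}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (1) is contained in Corollary~\ref{cor:ff}.

(2) By (P2), a quasi-paracompact Tate formal scheme has a star-finite affine cover $\Spf(B_i)$ whose members define charts. Each intersection $\Spf(B_i)\cap\Spf(B_j)$ is a union of basic open subsets $D(g)$ of $\Spf(B_i)$. On the generic fiber of $D(g)$, the set $N=\{g^{-1}\}$ satisfies Definition~\ref{def:compatible}.

Conversely, let $(U_i,B_i)$ be a star-finite cover by countably compatible charts. The space is analytic, so all open subsets are stable. We apply Proposition~\ref{prop:glue} in setting (b) with $\fU_i=\Spf(B_i)$. By (R2), it suffices to show that $W\to U_j$ is $\Sigma$-rational, for $W=U_i(T/s)$ and $N$ as in Definition~\ref{def:compatible}.

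After dividing $T$ and $s$ by a power of a pseudo-uniformizer, we may assume that $1$ lies in the $B_i$-module generated by $T$. Then $\Spf(B_i\langle T/s\rangle)$ is open in a blow-up of $\fU_i$. The ring $C=B_i\langle T/s\rangle[N]$ is generated by two bounded subrings, so it is bounded. It lies in $\cO_X^+(W)$, and hence defines a small integral algebra. Since $C$ is open, it is closed, and so it contains the image of $B_j$. This gives the extension $\Spf(C)\to\fU_j$, and (R1) finishes the argument.

(3) If all ideals of a ring are countably generated, then all submodules of countably generated modules are countably generated. This follows by induction on the number of generators for finite modules, and then by taking countable unions.

Let $(U,B)$ be a chart as in the statement, let $W=U(T/s)$, and put $C_0=B\langle T/s\rangle$. Then $C_0/\varpi$ is a finitely generated algebra over $B/\varpi$, hence a countably generated module. So $(W,C_0)$ is a chart of the same kind, and by (P2) there is a star-finite cover by such charts.

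Suppose that $W$ also lies in a chart $(U',B')$. The ring $C\subseteq\cO_X^+(W)$ generated by $C_0$ and the image of $B'$ is bounded, so $C/C_0\subseteq\varpi^{-n}C_0/C_0$ for some $n$. The latter module has a finite filtration with quotients $C_0/\varpi$. Hence $C/C_0$ is countably generated over $B$, say by a set $N\subseteq C$. Then $C$ is the closure of $B[N\cup T/s]$. So the charts are countably compatible, and (2) applies.

Finally, let $X$ be of countable type over $K$ and covered by charts. Every point has a neighbourhood $U$ which is rational both in a chart and in an affinoid with a dense subspace of countable dimension. So $U$ underlies a chart $(U,B)$, and $\cO_X(U)$ has a dense subspace of countable dimension. We may enlarge $B$ to contain $K^\circ$, and take $\varpi\in K^\circ$. Then $\cO_X(U)/\varpi B$ is a countably generated $K^\circ$-module. All ideals of the rank one valuation ring $K^\circ$ are countably generated, hence so are all ideals of $B/\varpi B$.
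\end{proof}

Theorem~\ref{thmB} holds over $R$ as well. Full faithfulness follows as in Corollary~\ref{corA}. If a space over $S$ has a formal model, then it has one over $\Spf(R)$, by Proposition~\ref{prop:morphisms}.

\section{Adic spaces without formal models}\label{sec:examples}

Let $K$ be a nonarchimedean field with residue field $k$. Let $\overline\N=\N\cup\{\infty\}$ be the one-point compactification of $\N$. In both examples, sheafiness comes from the following lemma.

\begin{lemma}\label{lem:sheafy}
Let $Z$ be a profinite set and $(A,A^+)$ a Huber pair, where $A$ is an algebra over the ring of locally constant functions $Z\to\mathbb Z$. Let $\pi\colon\Spa(A,A^+)\to Z$ be the induced continuous map. Suppose that for each $z\in Z$, either $\pi^{-1}(z)$ is totally ordered by specialization, or $z$ is isolated and $\pi^{-1}(z)$ is an adic space. Then $(A,A^+)$ is sheafy.
\end{lemma}
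\begin{proof}
Let $Y=\bigcup_jY_j$ be a finite cover of a rational subset by rational subsets. If $\pi^{-1}(z)$ is totally ordered, then so are its open subsets, and $Y\cap\pi^{-1}(z)\subseteq Y_j$ for some $j$. The set $\pi(Y\setminus Y_j)$ is compact and misses $z$, so the same inclusion holds over a neighbourhood of $z$.

Hence $Z$ has a finite partition into open and closed sets $Z_l$ such that each $Y\cap\pi^{-1}(Z_l)$ lies in a member of the cover or in an adic space. The idempotents of this partition split the augmented \v Cech complex into the product of the complexes for the sets $Y\cap\pi^{-1}(Z_l)$. The sheaf axiom, including its topological part, holds for each factor.
\end{proof}

\subsection{No local model}

Let $A$ be the ring of families $f=(f_m)_{m\in\overline\N}$ with $f_m\in K\langle t\rangle$ for $m\in\N$ and $f_\infty\in K$, such that $2^m|f_m-f_\infty|\to0$ for the Gauss norm. It is a reduced Banach $K$-algebra for the norm
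\[
\|f\|=\max\Bigl(|f_\infty|,\ \sup_{m\in\N}2^m|f_m-f_\infty|\Bigr).
\]
The constant $1$ and the monomials $t^i$ placed in a single position $m$ span a dense subspace. Let $A^+$ consist of the $f$ with $|f_m|\leq1$ for all $m$. This subring is open and integrally closed. Its elements are power-bounded, because they satisfy $|f_m^n-f_\infty^n|\leq|f_m-f_\infty|$.

The fiber of $\pi\colon\Spa(A,A^+)\to\overline\N$ over $m\in\N$ is a closed unit disc $D_m$. A point over $\infty$ vanishes on the finitely supported families, and so by continuity on the kernel of $f\mapsto f_\infty$. Hence there is exactly one such point $x_\infty$. By Lemma~\ref{lem:sheafy}, $\Spa(A,A^+)$ is an adic space.

\begin{prop}\label{prop:ex1}
No open neighbourhood of $x_\infty$ has a formal model.
\end{prop}
\begin{proof}
Otherwise $x_\infty$ lies in a chart $(V,C)$. Since $\pi$ is closed, $V$ contains $Y=\pi^{-1}(\{m\geq m_0\})$ for some $m_0$. The image of $C$ in the direct factor $\cO(Y)$ of $A$ is bounded. So there is a finite $m\geq m_0$ such that $|f_m-f_\infty|<1$ for all $f$ in this image. Thus the composite $C\to\cO^+(D_m)=K^\circ\langle t\rangle\to k[t]$ has image in $k$.

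On the other hand, $D_m$ is open and closed in $V$, so $\cO^+(D_m)$ is a quotient of $\cO^+(V)=\overline C$. It would follow that $k[t]$ is integral over $k$, which is false.
\end{proof}

\subsection{Local models which cannot be glued}

Fix an uncountable set $I\subseteq\{0,1\}^{\N}$ of binary sequences; cardinality $\aleph_1$ is enough. For a finite set $F\subseteq I$ and $m\in\N$, let $\chi_m(F)$ be the largest number of elements of $F$ that have the same first $m$ digits. Then $\chi_m(\emptyset)=0$ and $\chi_m(F\cup G)\leq\chi_m(F)+\chi_m(G)$. For fixed $F\neq\emptyset$ we have $\chi_m(F)=1$ when $m$ is large.

Let $L=K(u,q,t_\alpha\mid\alpha\in I)$ be a rational function field. Choose real numbers $0<\rho_0<\rho_1<\dots$ tending to $\rho_\infty=1$. For $m\in\overline\N$, let $|\cdot|_m$ be the Gauss norm on $L$ with $|u|_m=|t_\alpha|_m=1$ and $|q|_m=\rho_m$. For each $h\in L^\times$ there are $c>0$ and $n\in\mathbb Z$ such that
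\begin{equation}\label{eq:gauss}
|h|_m=c\rho_m^n\qquad\text{for all large }m\in\overline\N.
\end{equation}
For finite $m$, let $V_m$ be the valuation ring of $|\cdot|_m$. Let $V_\infty$ be the ring of elements lying in $V_m$ for all large finite $m$. By \eqref{eq:gauss}, $V_\infty$ is a valuation ring of $L$, and $V_\infty[q^{-1}]$ is the valuation ring of $|\cdot|_\infty$. We write $\widehat L$ for the completion of $L$ for $|\cdot|_\infty$, and $\ell=k(u,q,t_\alpha\mid\alpha\in I)$ for its residue field.

Put $P=\{0,1\}^I$ and $Z=\overline\N\times P$. Let $A'$ be the ring of locally constant functions $Z\to L$. Write $e_\alpha$ for the coordinate functions on $P$, and $e_F=\prod_{\alpha\in F}e_\alpha$. Each $f\in A'$ is uniquely a finite sum $\sum_Fa_Fe_F$ with $a_F\colon\overline\N\to L$ locally constant. Define
\[
\|f\|=\max_F\ \sup_{m\in\N}\ 4^{\chi_m(F)}\,|a_F(m)|_m .
\]
This is a submultiplicative nonarchimedean $K$-algebra norm. Let $A$ now denote the completion of $A'$, let $B$ be its unit ball, and put $U=\Spa(A,\overline B)$. Evaluation at $(\infty,\varepsilon)$, for $\varepsilon\in P$, extends to a map $A\to\widehat L$ of norm at most $1$. The constant function $q$ lies in $B$ and is a unit of $A$.

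\begin{lemma}\label{lem:U}
The pair $(A,\overline B)$ is sheafy, so $U$ is an adic space with formal model $\Spf(B)$. For the rational subset $W=\{|q|=1\}$, evaluation on $\{\infty\}\times P$ identifies $\cO_U(W)$ and $\cO_U^+(W)$ with the rings of continuous functions $C(P,\widehat L)$ and $C(P,\widehat L^\circ)$.
\end{lemma}
\begin{proof}
Let $x\in U$ lie over $z=(m,\varepsilon)\in Z$. An element of $A'$ vanishing at $z$ is killed by the characteristic function of an open and closed neighbourhood of $z$, so it vanishes at $x$. Hence $x|_{A'}$ comes from a valuation ring $V_x$ of $L$ through evaluation at $z$.

We have $V_x\supseteq V_m$. Indeed, for $h\in V_m$, the product of $h$ with the characteristic function of a small neighbourhood of $m$ in $\overline\N$ lies in $B$. So the rings $V_x$, for $x$ over $z$, are totally ordered by inclusion. Rational subsets can be defined by elements of $A'$, so $V_x\subseteq V_{x'}$ implies that $x'$ specializes to $x$. Lemma~\ref{lem:sheafy} now gives sheafiness.

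The ring $\cO_U(W)$ is the completion of $A$ for the ring of definition $B[q^{-1}]$. This topology is defined by the seminorm $\lim_n\|q^nf\|$. Since $\rho_m<1$ for finite $m$ and $\rho_m\to1$, for $f\in A'$ we have
\[
\lim_{n\to\infty}\|q^nf\|=\max_F\,4^{\min(1,\#F)}\,|a_F(\infty)|_\infty .
\]
By inclusion and exclusion, $\max_F|a_F(\infty)|_\infty=\max_{\varepsilon\in P}|f(\infty,\varepsilon)|_\infty$. So the seminorm is equivalent to the supremum over $\{\infty\}\times P$, and $\cO_U(W)=C(P,\widehat L)$. The closed subring $\cO_U^+(W)$ of $C(P,\widehat L^\circ)$ contains all idempotents and the constants in $V_\infty[q^{-1}]$. It is therefore the whole ring.
\end{proof}

The weights $\chi_m$ thus disappear on $W$. They nevertheless restrict which subrings of $\cO_U^+(W)$ can come from bounded subrings of $A$. Let $0\in P$ be the zero element, and let $\delta_\alpha\in P$ have a single non-zero coordinate, at $\alpha$.

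\begin{lemma}\label{lem:countable}
Let $M\subseteq A$ be bounded and closed under multiplication. Then all but countably many $\alpha\in I$ satisfy
\[
|f(\infty,\delta_\alpha)-f(\infty,0)|_\infty<1\qquad\text{for all }f\in M.
\]
\end{lemma}
\begin{proof}
Put $M'=M+\{f\mid\|f\|<1\}$. Expanding products shows that the finite products of elements of $M'$ form a bounded set.

Suppose that the inequality fails for all $\alpha$ in an uncountable set $J$. For $\alpha\in J$ we can then choose $f_\alpha\in M'\cap A'$ with $|f_\alpha(\infty,\delta_\alpha)-f_\alpha(\infty,0)|_\infty\geq1$. This difference is $a_\alpha(\infty)$, where $a_\alpha$ is the coefficient of $e_\alpha$ in $f_\alpha$. By \eqref{eq:gauss} there is a finite $m_\alpha$ with $|a_\alpha(m_\alpha)|_{m_\alpha}\geq1/2$. Let $S_\alpha\subseteq I$ be the finite set of coordinates on which $f_\alpha$ depends.

Since $J$ is uncountable, we may replace it by an infinite subset on which $m_\alpha=m$ and $\#S_\alpha=d$ are constant, and on which the first $m$ digits of $\alpha$ are constant.

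For every $n$ there is a set $F\subseteq J$ of size $n$ with $S_\alpha\cap F=\{\alpha\}$ for all $\alpha\in F$. Indeed, among $r$ elements of $J$ there are at most $rd$ ordered pairs $(\alpha,\beta)$ with $\beta\in S_\alpha\setminus\{\alpha\}$. An $n$-element subset of these $r$ elements contains on average at most $dn(n-1)/(r-1)$ such pairs, and this is less than $1$ for large $r$.

For $\alpha\in F$, the only monomials $e_G$ with $G\subseteq F$ that can occur in $f_\alpha$ are $1$ and $e_\alpha$. So the coefficient of $e_F$ in $\prod_{\alpha\in F}f_\alpha$ is $\prod_{\alpha\in F}a_\alpha$. As $\chi_m(F)=n$, we obtain
\[
\Bigl\|\prod_{\alpha\in F}f_\alpha\Bigr\|\geq4^n\,2^{-n}=2^n .
\]
This contradicts the boundedness of such products.
\end{proof}

For $\varepsilon\in P$, let $\sigma_\varepsilon$ be the $K$-automorphism of $L$ which fixes $u$ and $q$ and sends $t_\alpha$ to $u^{\varepsilon_\alpha}t_\alpha$. It preserves $|\cdot|_\infty$, so it acts on $\widehat L$ and on $\ell$. For $h\in L$, the function $\varepsilon\mapsto\sigma_\varepsilon(h)$ is locally constant. Hence $(\sigma f)(\varepsilon)=\sigma_\varepsilon(f(\varepsilon))$ defines an isometric automorphism of $C(P,\widehat L)$, and so an automorphism $\sigma$ of $W$ over $K$.

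Let $X$ be obtained by gluing two copies of $U$ along $W$ by means of $\sigma$. It is a qcqs adic space over $K$, covered by two affinoids with the formal model $\Spf(B)$.

\begin{prop}\label{prop:ex2}
The adic space $X$ has no formal model.
\end{prop}
\begin{proof}
Suppose that $\fX$ is one. Consider the first copy of $U$, with its projection $\pi\colon U\to Z$. For $\varepsilon\in P$, let $w_\varepsilon\in W$ be the point $f\mapsto|f(\varepsilon)|_\infty$. The residue field of $\cO^+_{X,w_\varepsilon}$ is $\ell$, so the specialization map gives a morphism of locally ringed spaces $j_\varepsilon\colon\Spec(\ell)\to\fX$.

We claim that $j_{\delta_\alpha}=j_0$ for all but countably many $\alpha$. The fiber $\pi^{-1}(\infty,0)$ is quasi-compact and totally ordered. It therefore lies in a single chart $(V,C)$ coming from an affine open subset $\Spf(C)$ of $\fX$. Since $\pi$ is closed, $V$ contains $\pi^{-1}(N)$ for an open and closed neighbourhood $N$ of $(\infty,0)$. This neighbourhood contains $(\infty,\delta_\alpha)$ for all but finitely many $\alpha$.

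The image of $C$ in the direct factor $\cO_U(\pi^{-1}(N))$ of $A$ is bounded and closed under multiplication. By Lemma~\ref{lem:countable}, the maps $C\to\ell$ defined by $w_{\delta_\alpha}$ and $w_0$ agree for all but countably many $\alpha$. This proves the claim.

The same argument applies to the second copy of $U$. There the identification of the residue field at $w_\varepsilon$ with $\ell$ is twisted by $\sigma_\varepsilon$, and $\sigma_0$ is the identity. Combining the two statements, we find an infinite set $J\subseteq I$ such that
\[
j_0\circ\Spec(\sigma_{\delta_\alpha})=j_0\qquad\text{for all }\alpha\in J.
\]
So the image of the map $C\to\ell$ defined by $w_0$ lies in the common fixed field $\ell_0$ of the $\sigma_{\delta_\alpha}$, $\alpha\in J$.

The element $u\in\ell_0$ is not a root of unity. The monomials in the $t_\alpha$, $\alpha\in J$, are therefore simultaneous eigenvectors of these automorphisms with pairwise distinct systems of eigenvalues in $\ell_0$. Hence the $t_\alpha$, $\alpha\in J$, are algebraically independent over $\ell_0$.

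Now choose a rational subset $Y=V(T/s)$ with $w_0\in Y\subseteq W$. All $t_\alpha$ lie in $\cO_X^+(Y)$, which is integral over $C\langle T/s\rangle$. The image of $C\langle T/s\rangle$ in $\ell$ equals that of $C[T/s]$. So all $t_\alpha$ are algebraic over one finitely generated extension of $\ell_0$. Since $J$ is infinite, this is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} J. Ayoub, M. Gallauer and A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma 10 (2022), e61; arXiv:2010.15004.

\bibitem{Bo} S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem{BL} S. Bosch and W. Lütkebohmert, \emph{Formal and rigid geometry. I. Rigid spaces}, Math. Ann. 295 (1993), 291--317.

\bibitem{Br} U. Brezner, \emph{Birational spaces}, arXiv:1311.6919.

\bibitem{Di} D. Dine, \emph{Formal models for relative adic spaces}, arXiv:2507.11073.

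\bibitem{FK} K. Fujiwara and F. Kato, \emph{Foundations of rigid geometry I}, EMS Monographs in Mathematics, 2018.

\bibitem{Hu1} R. Huber, \emph{Continuous valuations}, Math. Z. 212 (1993), 455--477.

\bibitem{Hu2} R. Huber, \emph{A generalization of formal schemes and rigid analytic varieties}, Math. Z. 217 (1994), 513--551.

\bibitem{Hue} K. Hübner, \emph{Tame proper base change for discretely ringed adic spaces}, arXiv:2503.13312.

\bibitem{HS} K. Hübner and A. Schmidt, \emph{The tame site of a scheme}, arXiv:2004.05468.

\bibitem{Ra} M. Raynaud, \emph{Géométrie analytique rigide d'après Tate, Kiehl, \dots}, Mém. Soc. Math. France 39--40 (1974), 319--327.

\bibitem{So} R. Solodov, \emph{On relative vertical compactification of weakly square complete adic spaces}, arXiv:2508.15707.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

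\bibitem{Te} M. Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011), 1--42.

\end{thebibliography}

\end{document}
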